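# A short proof of secret sharing on the Poisson boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpeev proved that a product of two countable amenable ICC groups carries a symmetric, fully supported measure whose marginals are Liouville, although the product acts essentially freely on its Poisson boundary. We give a short, self-contained proof of a stronger statement: every countable amenable ICC group carries a symmetric, fully supported measure whose boundary action is essentially free and whose image in every proper quotient is Liouville. We also deduce Alpeev's characterization of the pairs of groups that admit secret sharing.

## 1. Introduction

All groups are countable and all measures are probability measures. A group is *ICC* if it is non-trivial and every element other than $e$ has infinitely many conjugates. A measure $\mu$ on $G$ is *non-degenerate* if its support generates $G$ as a semigroup. A function $h$ on $G$ is *harmonic* if $h(x)=\sum_y\mu(y)h(xy)$ for all $x$. A non-degenerate measure is *Liouville* if all bounded harmonic functions are constant, or equivalently if its Poisson boundary is trivial.

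### Known results

A measure of finite entropy on $G_1\times G_2$ is Liouville if both its marginals are. Kaimanovich [7] showed, on a product of two lamplighter groups, that this fails for infinite entropy. Alpeev [2] then proved the following two theorems.

**Theorem A.** *Let $G_1,G_2$ be amenable ICC groups. There is a symmetric, fully supported measure on $G_1\times G_2$ such that both marginals are Liouville, the Poisson boundary is non-trivial, and $G_1\times G_2$ acts on it essentially freely.*

**Theorem B.** *A product $G_1\times G_2$ carries a non-degenerate, non-Liouville measure with Liouville marginals if and only if each $G_i$ is amenable and has an ICC quotient.*

The proof in [2] is the only one we know of, and it is the one cited in the later papers [7] and [4].

### What is new

We prove the following statement, which to our knowledge is new.

**Theorem C.** *Every amenable ICC group $\Gamma$ carries a symmetric, fully supported measure $\nu$ such that*

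1. *the image of $\nu$ in $\Gamma/N$ is Liouville for every normal subgroup $N\neq\{e\}$;*
2. *$\Gamma$ acts essentially freely on the Poisson boundary of $\nu$. In particular, this boundary is non-trivial.*

Theorem A is the case $\Gamma=G_1\times G_2$, with $N$ either factor. The same argument handles any finite number of factors, with every proper subfamily of the coordinates having a Liouville marginal.

The proof is simpler than that of [2] in three ways.

* **Each scale serves only one quotient.** In [2], a step at a given scale has the form
$$\big(f_1b_1'\psi_1(f_2)b_1'',\ f_2b_2'\psi_2(f_1)b_2''\big).$$
It uses two Følner sets, two coding bijections and four switching elements. Our step is $\ell x$, where $\ell$ runs over a spread-out lift of one Følner set and $x$ is one switching element. This suffices because the Liouville property only needs a positive proportion of the large steps to be almost invariant. For the same reason, the measure can be symmetric from the start.
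* **Freeness follows from one identity.** Formula (2) below replaces the five-condition boundary criterion of [2], its rank function, and the lemmas that verify it.
* **The auxiliary results are short enough to prove here.** The record statistics used in [2] are replaced by three explicit probabilities. The switching lemma and the lemma on finite conjugacy classes, both quoted in [2], are proved in full. No transfinite induction is needed.

Several ingredients are borrowed. Mixtures of Følner measures are due to Kaimanovich–Vershik [8] and Rosenblatt [10]. Switching elements at heavy-tailed scales, with rare extra steps to give full support, come from Frisch–Hartman–Tamuz–Vahidi Ferdowsi [5]. Recovering earlier positions of the walk from later ones is the method of Erschler–Kaimanovich [3]. Combining Følner sets with switching elements, and letting one coordinate record the other, are ideas of Alpeev [1, 2]. Forghani–Frisch [4] also use Følner steps at only some of the record times.

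### Standard facts used

We use invariant means, Følner sets, and the optional stopping and convergence theorems for bounded martingales. For Theorem B we also use the classical fact that a group with a non-degenerate Liouville measure is amenable [6, 8].

The Poisson boundary is the space of ergodic components of the time shift on paths $(\omega_0,\omega_1,\dots)$; see [7, 8]. The quotient map $\operatorname{bnd}$ commutes with left translations. Every shift-invariant Borel function of the path agrees with a function of $\operatorname{bnd}$, almost surely for every starting point.

## 2. The building block

In Sections 2–5, $\Gamma$ is an amenable ICC group. The first lemma is a variant of the super-switching lemma of [5].

**Lemma 1.** *For every finite $W\subset\Gamma$ there is $x\in\Gamma$ such that the $2|W|^2$ products $ux^{\pm1}v$, with $u,v\in W$, are distinct and lie outside $W$.*

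*Proof.* Fix a left-invariant mean on $\Gamma$. Finite sets are null, since $\Gamma$ is infinite. The following sets are null too.

(i) *The set $\{x:x^{-1}gx=c\}$, for $g\ne e$.* If it is non-empty, then $c\neq e$ and it is a left coset of the centralizer of $c$. This centralizer has infinite index.

(ii) *The set $R=\{x:xbx=c\}$, for any $b,c$.* If $x$ and $gx$ both lie in $R$, then $gxbgx=xbx$, so $x^{-1}gx=bg^{-1}b^{-1}$. By (i), $R\cap g^{-1}R$ is null for every $g\ne e$. The translates of $R$ by $n$ distinct elements therefore have null pairwise intersections, so $R$ has mean at most $1/n$ for every $n$.

Only finitely many $x$ satisfy $ux^{\pm1}v\in W$ for some $u,v\in W$. A coincidence $ux^\sigma v=u'x^\sigma v'$ with $\sigma=\pm1$ and $(u,v)\ne(u',v')$ forces $u\neq u'$ and $v\ne v'$, so it is an equation of type (i). A coincidence $uxv=u'x^{-1}v'$ says that $x(u'^{-1}u)x=v'v^{-1}$, which is of type (ii). Hence the unsuitable $x$ form a finite union of null sets. ∎

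The next lemma gives a random step that remembers its starting point in $\Gamma$ but nearly forgets it in $\Gamma/N$.

**Lemma 2.** *Let $A\subset\Gamma$ be finite, let $N$ be an infinite normal subgroup, and let $\varepsilon>0$. There are a finite non-empty set $S\subset\Gamma$ and a map $\rho:\Gamma\to\Gamma$ such that, for all $a,b\in A$:*

(a) *$\rho(a)=a$, and $\rho(asb)=a$ for every $s\in S\cup S^{-1}$;*

(b) *if $h:\Gamma\to[0,1]$ is constant on cosets of $N$, then*
$$\frac1{|S|}\sum_{s\in S}\big(h(as)-h(bs)\big)\le\varepsilon .$$

*Proof.* Since $\Gamma/N$ is amenable, it has a finite non-empty subset $F$ with $|aF\setminus bF|\le\varepsilon|F|$ for all $a,b\in A$. Choose one representative $\ell$ of each coset in $F$, one after another, so that the sets $A\ell$ are pairwise disjoint. This is possible because each coset is infinite, while the earlier choices exclude only finitely many elements. Let $L$ be the set of representatives. Take $x$ from Lemma 1 for $W=A\cup AL\cup L^{-1}A$, and put
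$$S=Lx .$$

The set $S$ maps bijectively onto $Fx\subset\Gamma/N$. So the sum in (b) is at most $|aFx\setminus bFx|\le\varepsilon|S|$.

For (a), every product $asb$ has the form $(a\ell)\,x\,b$ or $a\,x^{-1}(\ell^{-1}b)$. By Lemma 1, it lies outside $A$, and its value determines both the form and the left factor, $a\ell$ or $a$. Since the sets $A\ell$ are disjoint, $a\ell$ determines $a$. Thus the prescriptions in (a) are consistent. Define $\rho$ arbitrarily elsewhere. ∎

## 3. The measure

Enumerate $\Gamma=\{\gamma_0,\gamma_1,\dots\}$. For $k\ge1$, put $c_k=\gamma_i$ when $k\equiv2^i\pmod{2^{i+1}}$. Thus every element of $\Gamma$ occurs along an infinite arithmetic progression. Let $N_k$ be the normal closure of $c_k$, or $\Gamma$ if $c_k=e$. Each $N_k$ is infinite, because $\Gamma$ is ICC.

For $k=1,2,\dots$, define recursively
$$B_k=\{e\}\cup\bigcup_{j<k}\big(S_j\cup S_j^{-1}\cup\{c_j,c_j^{-1}\}\big),\qquad A_k=(B_k)^{k^2},$$
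and let $S_k,\rho_k$ be given by Lemma 2 for $(A_k,N_k,1/k)$. Here $A_k$ is the set of products of at most $k^2$ elements of $B_k$. The finite sets $B_k$ increase to $\Gamma$, and so do the sets $A_k$.

Let $\nu$ be the law of the following random step. First choose a *level* $k\ge1$ with probability $p_k=\frac1{k(k+1)}$. Then choose a *type*:

* with probability $2^{-k}$ the step is a *filler*, uniform on $\{c_k,c_k^{-1}\}$;
* otherwise, with equal probabilities, it is *forward*, uniform on $S_k$, or *backward*, uniform on $S_k^{-1}$.

The measure $\nu$ is symmetric and fully supported. A step has level at least $k$ with probability $1/k$. Given its level, it is forward with probability at least $1/4$. Every step of level less than $k$ lies in $B_k$.

Let $X_1,X_2,\dots$ be independent steps, each carrying its level and type. Put $Z_0=e$ and $Z_n=X_1\cdots X_n$. Let $\tau_k$ be the number of steps before the first step of level at least $k$. Then
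$$\mathbb P(\tau_k\ge n)=(1-1/k)^n\qquad(n\ge 1).$$
Almost surely the $\tau_k$ are finite, non-decreasing, and tend to infinity.

## 4. Proper quotients are Liouville

Let $N\ne\{e\}$ be normal, and suppose that the image of $\nu$ in $\Gamma/N$ is not Liouville. Pulling back and rescaling gives a harmonic function $h$ on $\Gamma$, constant on cosets of $N$, with $\inf h=0$ and $\sup h=1$. By construction, $N_j\subset N$ for all $j$ in some infinite arithmetic progression $J$. Let $d$ be its common difference.

Fix $y,z\in\Gamma$, and take $k\in J$ so large that $y,z\in B_k$. Write $\tau=\tau_k$. Optional stopping at time $\tau+1$ gives
$$h(y)-h(z)=\mathbb E\big[h(yZ_\tau X_{\tau+1})-h(zZ_\tau X_{\tau+1})\big].$$

The step $X_{\tau+1}$, with its level and type, is independent of $(\tau,Z_\tau)$. It is distributed as a single step conditioned to have level at least $k$. Let $U$ be the event that it is forward and its level lies in $J$. Since $p_j$ is decreasing,
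$$\mathbb P(U)\ge\frac14\cdot\frac{p_k+p_{k+d}+p_{k+2d}+\cdots}{p_k+p_{k+1}+p_{k+2}+\cdots}\ge\frac1{4d}.$$

Condition on $\tau$, on $Z_\tau$, and on the type and level $j\ge k$ of $X_{\tau+1}$. On the event $U\cap\{\tau<k^2\}$, both $yZ_\tau$ and $zZ_\tau$ lie in $A_k\subset A_j$, the step is uniform on $S_j$, and $N_j\subset N$. By Lemma 2(b), the conditional expectation of the difference is then at most $1/j\le1/k$. Elsewhere it is at most $1$. Hence
$$h(y)-h(z)\le\frac1k+\mathbb P(\tau\ge k^2)+1-\mathbb P(U)\le\frac1k+e^{-k}+1-\frac1{4d}.$$

Letting $k\to\infty$ in $J$, we obtain $h(y)-h(z)\le1-\frac1{4d}$ for all $y,z$. This contradicts $\sup h-\inf h=1$, and proves part 1 of Theorem C.

## 5. The boundary action is free

Consider the following three events.

| Event | Probability |
|---|---|
| $\tau_{k+1}\ge k^2$ | $\left(1-\frac1{k+1}\right)^{k^2}\le e^{-k/2}$ |
| The first two steps of level at least $k$ both have level $k$ | $(kp_k)^2=(k+1)^{-2}$ |
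| The first step of level $k$ is a filler | $2^{-k}$ |

These probabilities are summable. By the Borel–Cantelli lemma, almost surely none of the events occurs for large $k$. Fix such a realization and an element $g\in\Gamma$. Choose $k_0$ so that $g\in B_{k_0}$ and none of the events occurs for any $k\ge k_0$.

For $k\ge k_0$, there are fewer than $k^2$ steps up to time $\tau_{k+1}$. All of them lie in $B_k$, except that $X_{\tau_k+1}\in S_k\cup S_k^{-1}$ when $\tau_k<\tau_{k+1}$. So $gZ_n\in A_k$ for $n\le\tau_k$. For $\tau_k<n\le\tau_{k+1}$ we have
$$gZ_n=(gZ_{\tau_k})\,X_{\tau_k+1}\,(X_{\tau_k+2}\cdots X_n),$$
with both bracketed factors in $A_k$. In either case, Lemma 2(a) gives
$$\rho_k(gZ_n)=gZ_{\min(n,\tau_k)}\qquad(k\ge k_0,\ n\le\tau_{k+1}).\tag{1}$$

Define deterministic maps $D_k:\Gamma\to\Gamma$ by
$$D_k(w)=\rho_k\circ\rho_{k+1}\circ\cdots\circ\rho_m(w)\qquad\text{for all sufficiently large }m.$$
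This is well defined, because $\rho_m(w)=w$ as soon as $w\in A_m$. Given $n$, take $m$ large enough that also $n\le\tau_{m+1}$. Applying (1) at the levels $m,m-1,\dots,k$ in turn gives
$$D_k(gZ_n)=gZ_{\min(n,\tau_k)}\qquad(k\ge k_0,\ n\ge0).\tag{2}$$

For a path $\omega$, let $\Phi_k(\omega)$ be the eventual value of $D_k(\omega_n)$ as $n\to\infty$, or a symbol $*$ if there is none. Each $\Phi_k$ is Borel and shift-invariant, so it is almost surely a function of $\operatorname{bnd}(\omega)$.

Write $Z=(Z_n)_{n\ge0}$ and let $g\ne e$. By (2), applied to $g$ and to $e$, almost surely
$$\Phi_k(gZ)=gZ_{\tau_k}\ne Z_{\tau_k}=\Phi_k(Z)\qquad\text{for all large }k.$$
Therefore $g\operatorname{bnd}(Z)=\operatorname{bnd}(gZ)\ne\operatorname{bnd}(Z)$ almost surely. Since $\Gamma$ is countable, almost every boundary point has trivial stabilizer. This completes the proof of Theorem C, and hence of Theorem A. ∎

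## 6. The characterization

For a non-degenerate measure $\mu$ on a group $G$, let
$$K_\mu=\{g\in G:\ h(gx)=h(x)\text{ for all }x\in G\text{ and all bounded harmonic }h\}.$$
This is the kernel of the action of $G$ on bounded harmonic functions by left translation. So it is normal, and all these functions descend to $G/K_\mu$.

The next lemma is known; see Jaworski [9] and Erschler–Kaimanovich [3]. We prove it by adapting the usual martingale proof of the Choquet–Deny theorem.

**Lemma 3.** *The group $G/K_\mu$ is ICC or trivial.*

*Proof.* Passing to the quotient, we may assume that $K_\mu=\{e\}$. Let $(Z_n)$ be the $\mu$-random walk, let $h$ be bounded and harmonic, and let $x\in G$. For $c\in G$, choose $r$ with $\mu^{*r}(c)>0$. The bounded martingale $h(xZ_n)$ converges in $L^1$, so
$$\mu^{*r}(c)\,\mathbb E|h(xZ_nc)-h(xZ_n)|\le\mathbb E|h(xZ_{n+r})-h(xZ_n)|\longrightarrow0 .$$
Suppose that $g$ has a finite conjugacy class $C$. Since $gxZ_n\in xZ_nC$,
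$$|h(gx)-h(x)|=\big|\mathbb E[h(gxZ_n)-h(xZ_n)]\big|\le\sum_{c\in C}\mathbb E|h(xZ_nc)-h(xZ_n)|\longrightarrow0 .$$
Thus $g\in K_\mu$, so $g=e$. ∎

**Proof of Theorem B.** *Necessity.* Let $\nu$ be a non-degenerate, non-Liouville measure on $G=G_1\times G_2$ with Liouville marginals. The marginals are non-degenerate, so both groups are amenable.

Let $H$ be the image of $G_1$ in $G/K_\nu$. Since $G_2$ commutes with $G_1$, each conjugacy class of $H$ is a conjugacy class of $G/K_\nu$. By Lemma 3, $H$ is ICC or trivial. If it were trivial, every bounded $\nu$-harmonic function would descend to a harmonic function on $G_2$, and so would be constant. This is impossible, so $H$ is an ICC quotient of $G_1$. The same argument applies to $G_2$.

*Sufficiency.* Suppose that each $G_i$ is amenable and has an ICC quotient. Let $M_i$ be the intersection of all normal subgroups of $G_i$ with ICC quotient, and put $H_i=G_i/M_i$. This group is amenable and non-trivial. It is ICC, because each of its non-identity elements has a non-identity image in some ICC quotient.

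Take a measure $\bar\nu$ on $H_1\times H_2$ from Theorem A. Lift it to $G_1\times G_2$ by spreading each mass over the whole fibre, and then symmetrize. The result is a symmetric, fully supported measure $\nu$ with image $\bar\nu$. It is not Liouville, since bounded harmonic functions pull back.

Let $\nu_i$ be the $i$-th marginal of $\nu$. Lemma 3 gives $M_i\subset K_{\nu_i}$, so every bounded $\nu_i$-harmonic function descends to $H_i$. There it is harmonic for the $i$-th marginal of $\bar\nu$, and is therefore constant. Thus both marginals of $\nu$ are Liouville. ∎
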